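\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{What the thermodynamic curvature measures away from criticality: a three-defect law and the two-parameter ANNNI chain in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work gives a quantitative meaning to the thermodynamic curvature $R$ in low temperature phases whose fluctuation determinant vanishes. For phases with a convergent defect expansion, in any dimension and in a magnetic field, we prove under explicit conditions that the sign, growth rate and amplitude of $R$ are fixed by three defects. When the third is too costly, $R$ tends to minus the cross virial coefficient of the first two. We apply this law to the entire antiphase of the two-parameter ANNNI (Axial Next Nearest Neighbour Ising) chain at all fields. It yields the zero field limits reported inside this phase by Khatua and Sahay, corrects their divergence law, and uncovers new plateaus. In the polarized ANNNI chain $R\to+\infty$ for ferromagnetic second neighbour coupling and $R\to-\infty$ for weak antiferromagnetic coupling, while the correlation length tends to zero. Similar divergences occur in every dimension. Thus neither the correlation volume interpretation of $R$ nor the usual reading of its sign extends to these phases.
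\end{abstract}

\maketitle

\textit{Introduction}: Thermodynamic geometry builds a single invariant, the scalar curvature $R$, out of second and third order fluctuation moments \cite{rupp79,rupprev}. Two conjectures guide its use. The first identifies $|R|$ with the correlation volume $\xi^d$. The second associates negative $R$ with attractive interactions and positive $R$ with repulsive ones \cite{ruppajp}. Both are often applied far from critical points \cite{widom}, and spin chains provide exact tests \cite{jm,bellucci}.

Khatua and Sahay \cite{ks} tested both conjectures on a two-parameter ANNNI chain in zero field. They found $|R|\sim\xi$ in its ferromagnetic and ferrimagnetic phases. In the antiphase, where the metric determinant $g$ vanishes as $T\to0$, they found small constant limits in some regions and a positive divergence in others. They left open a quantitative interpretation of $R$ for vanishing $g$, and also the case of non-zero field. A sequel on a third neighbour chain maps out attractive and repulsive regions, again in zero field \cite{a3nni}.

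In this work we supply such an interpretation for lattice models in any dimension, and use it to obtain the low temperature curvature of the ANNNI chain in a field. The closest general result known to us is the low temperature formula of Ebadi \textit{et al.} for finite spin clusters \cite{ebadi}. It requires the magnetization to fluctuate within the ground manifold, whereas here all fluctuation moments per site vanish. Those authors also noticed that zeros of $R$ can follow crossings of excited levels. A link between $R$ and the second virial coefficient is familiar for dilute one-component gases, see for example \cite{virial}.

\textit{The model and its phase structure}. The chain of \cite{ks} has $J>0$ and
\begin{align}
\mathcal H={}&-J\sum_i s_is_{i+1}-K_1\sum_{i\ \rm odd}s_is_{i+2}\nonumber\\
&-K_2\sum_{i\ \rm even}s_is_{i+2}-H\sum_i s_i .
\end{align}
By symmetry we take $H\ge0$ and $\Delta=K_1-K_2\ge0$. The antiphase ($\uparrow\uparrow\downarrow\downarrow$), ferrimagnetic ($\uparrow\uparrow\uparrow\downarrow$) and ferromagnetic states have energies per site $(K_1+K_2)/2$, $-(\Delta+H)/2$ and $-J-H-(K_1+K_2)/2$. The antiphase is lowest when
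\begin{equation}
H<\varepsilon\equiv\min\{-(J+K_1+K_2),\,-2K_1\}.
\label{eps}
\end{equation}

We obtain the Massieu function per site $\psi(\beta,h)$, with $h=\beta H$, by summing over domains. Relative to the aligned state, each domain wall costs $2(J+K_1+K_2)$. A domain of length one contributes a further $-4K_1$ on an even site and $-4K_2$ on an odd site. Put
\begin{align}
t&=e^{\beta(J+K_1+K_2)},& t_\pm&=te^{\pm h},\nonumber\\
k_\alpha&=e^{4\beta K_\alpha},& \rho_{1,2}&=k_{1,2}/t^2=e^{-2\beta(J\mp\Delta)}.
\end{align}
Give each site a fugacity $x$ and let $x_\pm=xe^{\pm h}$. Summing over the length of an up or down domain gives
\begin{align}
U_\pm&=\frac{t^{-2}x_\pm^2}{1-x_\pm^2}
\begin{pmatrix}1&O_1^\pm\\O_2^\pm&1\end{pmatrix},\nonumber\\
O_\alpha^\pm&=(1-k_\alpha)x_\pm+k_\alpha/x_\pm .
\label{U}
\end{align}
Rows and columns label the parity of the first site of this domain and of the next.

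Up to end factors, the generating function over chain lengths is the geometric series in $U_+U_-$. The Perron root of this product increases strictly from $0$ to $\infty$ on $0<x_+<1$, and the radius of convergence is the point where it equals one. Write that point as $x=te^{-\varphi}$. Then $\psi=-\beta(K_1+K_2)/2+\varphi$, where
\begin{equation}
e^{4\varphi}(1-t_+^2e^{-2\varphi})(1-t_-^2e^{-2\varphi})=\Lambda .
\label{secular}
\end{equation}
Here $\Lambda$ is the larger eigenvalue of the product of the two bracketed matrices in Eq.~\eqref{U},
\begin{align}
\Lambda={}&1+(t_++t_-)Q\nonumber\\
&+\tfrac12(t_+^2+t_-^2)(\rho_1+\rho_2-2\rho_1k_2)\nonumber\\
&+t_+t_-\big[(1-k_1)(1-k_2)e^{-2\varphi}+\rho_1\rho_2e^{2\varphi}\big],\nonumber\\
Q^2={}&\prod_{\alpha=1,2}\big[(1-k_\alpha)e^{-\varphi}+\rho_\alpha e^{\varphi}\big]\nonumber\\
&+\tfrac14(\rho_1-\rho_2)^2(t_+-t_-)^2 .
\label{Lambda}
\end{align}
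These equations are exact at all temperatures and fields.

\textit{The defect expansion}. Consider now a general lattice model. Fix a field $H$ and use the linear coordinates $\beta$ and $\eta=h-\beta H$. All limits below are $\beta\to\infty$ at $\eta=0$. We call the phase \textit{dilute} if $\psi$ is an affine function of $(\beta,\eta)$ plus
\begin{equation}
\psi_s=\sum_i w_i,\qquad w_i=c_i\,e^{-\beta E_i+\eta M_i}.
\label{dilute}
\end{equation}
The \textit{charges} $v_i=(E_i,M_i)$ are distinct and the constants $c_i$ are non-zero. We require $E_i>0$, finitely many $E_i$ below any bound, $|M_i|\le CE_i$, and $\sum_i|c_i|e^{-\beta_0E_i}<\infty$ for some $\beta_0$. The series can then be differentiated term by term at large $\beta$. Its tail beyond any energy $E$ is exponentially small compared with $e^{-\beta E}$, and the same holds for its derivatives and their products. In particular $g\to0$.

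There are two ways to verify Eq.~\eqref{dilute}. First, it holds if $\psi_s$ is an analytic function, vanishing at the origin, of finitely many decaying Boltzmann factors.

Second, take a periodic finite-range Ising Hamiltonian on $\mathbb Z^d$. Suppose it has a periodic ground state in which flipping any finite set $X$ costs
\begin{equation}
E(X)\ge b|X|,\qquad b>0 .
\label{gap}
\end{equation}
Sets of flipped spins connected at the range of the interaction form a hard-core polymer gas with weights at most $e^{-\beta b|X|}$. For such a gas at large $\beta$, the cluster expansion theorem \cite{kp,fv} expresses $\psi_s$ as an absolutely convergent sum over clusters. Each term is a product of polymer weights times a constant. Grouping terms by energy and magnetization gives Eq.~\eqref{dilute}. Connected correlations come only from clusters that join the two sites, so in this case $\xi=O(1/\beta)$.

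\textit{The scalar curvature}. For the metric $\partial_\mu\partial_\nu\psi$, with determinant $g$, we use\footnote{This is the sign convention of \cite{bellucci}, with $R<0$ for the ferromagnetic Ising chain. It agrees with the zero field formula and the quoted values of \cite{ks}, whose determinant formula is printed with the opposite sign.}
\begin{equation}
R=\frac{1}{2g^2}
\begin{vmatrix}
\psi_{,11}&\psi_{,12}&\psi_{,22}\\
\psi_{,111}&\psi_{,112}&\psi_{,122}\\
\psi_{,112}&\psi_{,122}&\psi_{,222}
\end{vmatrix}.
\end{equation}
In a dilute phase this matrix is a sum of rank one terms,
\[
\sum_i w_i\,(1,-E_i,M_i)^{\sf T}\,(E_i^2,-E_iM_i,M_i^2).
\]
The Cauchy--Binet formula expands its determinant over triples of charges. One minor is twice the oriented area of their triangle, and the other is a Vandermonde determinant. Expanding $g$ in the same way, with $D_{ij}=E_iM_j-E_jM_i$, we get the exact relation
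\begin{equation}
R=\frac{\sum\limits_{i<j<l}w_iw_jw_l\,D_{ij}D_{il}D_{jl}\,(D_{ij}+D_{jl}-D_{il})}
{2\Big(\sum\limits_{i<j}w_iw_jD_{ij}^2\Big)^2}.
\label{triples}
\end{equation}
A triple contributes only if no two of its charges are parallel and the three do not lie on one line. Numerator and denominator both have degree four in $D$, so any basis may be used for the charges.

Choose two non-parallel charges $v_1,v_2$ with $E_1\le E_2$, and write
\begin{equation}
v_i=p_iv_1+q_iv_2,\qquad P_i=p_iq_i(p_i+q_i-1).
\end{equation}
Call $v_i$ \textit{active} if $P_i\neq0$. Let $E_*$ be the minimum of $E_1+E_2$ and the energies of the active charges. Assume that

(i) every other charge is either $kv_1$ with $k>1$ or has energy above $E_2$;

(ii) either no charge $kv_1$ or $kv_2$ with $1<k<2$ has energy below $E_*$, or no third charge lies on the line $p+q=1$.

\noindent Condition (i) picks out the two cheapest independent defects. At fixed couplings it fails only at isolated fields where levels cross. Condition (ii) fails only if two separate coincidences occur. Our central result is the \textit{three-defect law}: in any dilute phase obeying (i) and (ii),
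\begin{equation}
R=\frac12\sum_{E_i=E_*}P_i\,\frac{w_i}{w_1w_2}
+o\big(e^{\beta(E_1+E_2-E_*)}\big).
\label{law}
\end{equation}

To prove it, work in the basis $v_1,v_2$, where $D_{12}=1$. By (i), every non-parallel pair other than $\{v_1,v_2\}$ has total energy above $E_1+E_2$. The denominator of Eq.~\eqref{triples} is therefore $2w_1^2w_2^2[1+o(1)]$. The triple $\{v_1,v_2,v_i\}$ has $D_{1i}=q_i$ and $D_{2i}=-p_i$, so it contributes $w_1w_2w_iP_i$. It remains to show that all contributing triples, except these with $E_i=E_*$, have energy above $W=E_1+E_2+E_*$.

If a contributing triple contains an active charge, that charge costs at least $E_*$ and the other two form a non-parallel pair. The total is at least $W$, with equality only for the triples already counted.

Otherwise its members lie on the lines $p=0$, $q=0$ and $p+q=1$. Each axis holds at most one member. Hence some member lies on $p+q=1$ and on neither axis, and it costs more than $E_2$. This is impossible under the second alternative in (ii). Since the triple is not collinear, it also contains $kv_1$ or $kv_2$ with $k>1$. The other two members together cost more than $E_1+E_2$, so the total exceeds $W$ whenever this multiple costs at least $E_*$. That is so for $1<k<2$ by the first alternative in (ii), and for $kv_2$ with $k\ge2$. For $kv_1$ with $k\ge2$, both other members are non-parallel to $v_1$, and the total exceeds $2E_1+2E_2\ge W$. This proves Eq.~\eqref{law}.

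A simple level crossing is handled in the same way. Suppose $E_1<E_2$ and (i) fails only because one active charge $v_3$ has $E_3=E_2$. Then $\{v_1,v_2,v_3\}$ is the unique cheapest contributing triple, while two pairs lead in $g$. For $c_2,c_3>0$,
\begin{equation}
R=\frac{P_3\,w_2w_3}{2w_1(w_2+q_3^2w_3)^2}\,[1+o(1)].
\label{tie}
\end{equation}

The law has a direct physical reading. Two ideal species of defects give a flat metric, and curvature needs a third. If the cheapest active defect $v_3$ is unique and costs less than $E_1+E_2$, then $R$ diverges like $w_3/(w_1w_2)$. For single defects this is a ratio of densities, and so a volume, but it need not be related to $\xi^d$. Its prefactor $P_3$ changes sign whenever $v_3$ crosses one of the three lines through pairs of the points $0,v_1,v_2$.

If instead no active charge other than $v_1+v_2$ costs $E_1+E_2$ or less, write the term of that charge in virial form as $-2B_{12}w_1w_2$. Then
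\begin{equation}
R\to-B_{12}.
\label{B}
\end{equation}
For a pure hard-core interaction $2B_{12}$ is the mutual excluded volume of the two defects. As a check, in the ferromagnetic Ising chain at $H>0$ down domains of lengths one and two exclude four relative positions. This gives $R\to-2$, in agreement with the exact result \cite{jm}
\begin{equation}
R_{\rm Ising}=-1-\frac{\cosh h}{(\sinh^2h+e^{-4\beta J})^{1/2}}.
\label{ising}
\end{equation}

Since $E_*>E_2$, Eq.~\eqref{law} also implies $R\psi_s\to0$. This accounts for the failure of $R\sim\psi_s^{-1}$ observed in \cite{ks}. That scaling is restored at the crossings described by Eq.~\eqref{tie}.

\textit{The antiphase at all fields}. Let $0\le H<\varepsilon$. Define $u_\pm=e^{-\beta\varepsilon\pm h}$ and $\mu=e^{-\beta\gamma}$ as in Table~\ref{tab}. For $\Delta<J$, the weights $u_\pm$ belong to domains of three spins and $u_\pm\mu$ to domains of one spin. For $\Delta>J$ they belong to walls on the odd and even sub-lattices respectively.

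\begin{table}[t]
\caption{Antiphase variables, coefficients of Eq.~\eqref{APseries}, and plateau values of $R$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
 &$0\le\Delta<J$&$\Delta=J$&$\Delta>J$\\ \hline
$u_\pm$&$t_\pm$&$t_\pm$&$\rho_1^{1/2}t_\pm$\\
$\mu$&$\rho_1$&$\rho_2$&$1/\rho_1$\\
$\gamma$&$2(J-\Delta)$&$4J$&$2(\Delta-J)$\\
$c$&$1/4$&$\sqrt2/4$&$1/4$\\
$c'$&$-1/8$&$-3/8$&$-1/4$\\
$c''$&$0$&$-1/16$&$1/16$\\ \hline
$R_<$&$-1$&$-3/2$&$-2$\\
$R_>$&$0$&$-1/2$&$+1$
\end{tabular}
\end{ruledtabular}
\end{table}

Substitute $k_\alpha=\rho_\alpha t_+t_-$ in Eq.~\eqref{Lambda}. For $\Delta>J$, also write $(t_++t_-)Q=(u_++u_-)(\mu Q^2)^{1/2}$. In each column Eq.~\eqref{secular} is then analytic near the origin in $\varphi$, $u_\pm$, $\mu$ and, where it differs from $\mu$, the smaller variable $\rho_2$. At $u_\pm=0$ it reduces to $e^{4\varphi}=1$. The implicit function theorem gives a convergent series for $\varphi$, each term of which contains $u_+$ or $u_-$. This solution has $x_\pm<1$ and is therefore the physical one. The antiphase is thus dilute, although its ground state is degenerate.

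With $Q_0^2=(1+\rho_1)(1+\rho_2)$, Eq.~\eqref{Lambda} gives $Q=Q_0-(1-\rho_1\rho_2)\varphi/Q_0$ to first order in $t_\pm$. Taking the logarithm of Eq.~\eqref{secular} and iterating once, we find to second order
\begin{align}
\varphi={}&\frac{Q_0}{4}(t_++t_-)+\frac{1-\rho_1\rho_2}{16}(t_+^2+t_-^2)\nonumber\\
&-\frac{1+2\rho_1+2\rho_2-\rho_1\rho_2}{8}\,t_+t_-+\cdots .
\end{align}
The terms we need are
\begin{equation}
c(u_++u_-)(1+\nu\mu)+c'u_+u_-+c''\mu u_+^2 ,
\label{APseries}
\end{equation}
with coefficients listed in Table~\ref{tab}. Here $\nu=1/2$, except that $\nu=1$ on the ANNNI axis $\Delta=0$, where $\rho_1=\rho_2$. The charges of $u_\pm$ and $\mu$ are $(\varepsilon\mp H,\pm1)$ and $(\gamma,0)$. Put $r=\gamma/(2\varepsilon)$.

For $2H<\gamma$, condition (i) holds with the pair $u_+,u_-$. Among terms in $u_\pm$ alone, the cheapest active one is $u_+u_-$. It contributes $R_<=c'/(2c^2)$. The cheapest of all other terms is $u_+\mu$, with $(p,q)=(1+r,r)$ and $P=2r^2(1+r)$. At $H=0$ the term $u_-\mu$ contributes equally.

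For $2H>\gamma$, the pair is $u_+,u_+\mu$. Among terms free of $u_-$, those linear in $u_+$ lie on $p+q=1$, and the cheapest active one is $\mu u_+^2$. It contributes $R_>=c''/(2\nu c^2)$. The cheapest remaining term is $u_-$, with $(p,q)=(-1-1/r,1/r)$ and $P=2(1+r)/r^2$.

In both cases (ii) holds, since all $M_i$ are integers and $|M_1|=|M_2|=1$. At $2H=\gamma$, Eq.~\eqref{tie} applies. Collecting the three cases, the entire antiphase is governed by one exponent,
\begin{equation}
\omega=\varepsilon-H-|\gamma-2H| .
\label{omega}
\end{equation}
For $\omega>0$ we have $Re^{-\beta\omega}\to A>0$, where, with $\zeta=\nu r^2$,
\begin{equation}
A=\frac{1+r}{c}\times
\begin{cases}
2\zeta,&H=0,\\
\zeta,&0<2H<\gamma,\\
\zeta/(1+\zeta)^2,&2H=\gamma,\\
1/\zeta,&2H>\gamma .
\end{cases}
\end{equation}
For $\omega<0$, $R$ tends to $R_<$ if $2H<\gamma$ and to $R_>$ if $2H>\gamma$. For $\omega=0$ the limit is this plateau value plus $A$.

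We can now compare with \cite{ks}. At $H=0$ and $\Delta<J$, Eq.~\eqref{omega} becomes their exponent $\omega=K_1-3(K_2+J)$. Inside their triangle GAB, where $\omega<0$, we get $R\to-1$. On the edges $\omega=0$ we have $r=1/2$, so $R\to-1+3/2=1/2$. At the vertex G, where $\nu$ doubles, $R\to2$. These are exactly the reported values. The divergence sets in when a domain of one spin becomes cheaper than two domains of three spins.

The same growth law is stated in \cite{ks} for the whole exterior of the triangle, but it holds only for $\Delta<J$. For $\Delta>J$ the zero field exponent is $\omega=2(J+K_2-2K_1)$. Throughout the wedge $K_1<0$, $K_2<2K_1-J$ the curvature stays finite and tends to $-2$. There is an independent check as $K_2\to-\infty$. The even spins then alternate rigidly and their fields on the odd spins cancel. What remains is an Ising chain of coupling $K_1$ on half the sites, for which Eq.~\eqref{ising} gives $R=-2(1+e^{2\beta K_1})\to-2$.

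\textit{The ferromagnetic phase in a field}. We next test both conjectures where $\xi$ vanishes. Take the ANNNI axis $K_1=K_2=K=\kappa J$ with $H>\max\{0,-J-2K\}$. The four weights
\begin{align}
\sigma&=e^{-4\beta(J+K)-2h},& y&=e^{-2h},\nonumber\\
\delta&=e^{-4\beta(J+2K)-4h},& z&=e^{-4\beta J-2h}
\end{align}
all decay, and $\sigma^2y=\delta z$. A polymer is a string of down domains separated by single up spins. The first domain has weight $\sigma$ if its length $\ell$ is one, and $\delta y^{\ell-2}$ otherwise. Each further domain contributes $z$ or $\sigma y^{\ell-1}$ respectively. Hence Eq.~\eqref{gap} holds and $\xi\to0$.

On this axis $\Lambda=(1+O_1^+)(1+O_1^-)$. With $\lambda=1/x_+=e^{\psi_s}$, Eq.~\eqref{secular} becomes
\begin{equation}
(\lambda-1)\big[(\lambda^2-z)(\lambda-y)-\sigma y\big]=\sigma(\lambda-y)+\delta .
\end{equation}
Expanding about $\lambda=1$ gives
\begin{equation}
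\psi_s=\frac{\sigma}{1-z}+\frac{\delta}{(1-y)(1-z)}-6\sigma\delta-8\delta^2y+\cdots,
\end{equation}
where the dots denote the other monomials of degree at least two in $(\sigma,\delta)$. Every monomial is thus of the form $\sigma^iz^j$ or $\delta^iy^j$, or is divisible by $\sigma\delta$ or by $\delta z=\sigma^2y$. Note that $\delta z$ costs more than both $\delta y$ and $\sigma$. We first assume $\kappa\ne0,-\frac12,1$.

For $K<J$ and $H>-K$, the leading pair is $\{\sigma,\delta\}$. Apart from pure powers, the cheapest term is among $\delta y$, $\sigma z$ and $\sigma\delta$. In the basis $(\sigma,\delta)$ their charges are $(-1-2\kappa,2+\kappa)$, $(2-2\kappa,\kappa)$ and $(1,1)$. Therefore
\begin{align}
R\simeq{}&\tfrac12\kappa(1+2\kappa)(2+\kappa)\,e^{4\beta(J+K)}\nonumber\\
&+\kappa(1-\kappa)^2e^{2\beta(H+4K)}-3 .
\label{FE1}
\end{align}
Here and below, $\simeq$ means that the error is exponentially smaller than the largest term shown.

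For $H<-K$, the pair is $(\delta,\delta y)$. The cheapest active term $\delta^iy^j$ is $\delta^2y$. The cheapest of the other terms is $\sigma$, with $(p,q)=(2+\kappa,-1)/(1+2\kappa)$. Therefore
\begin{equation}
R\simeq\frac{\kappa(2+\kappa)}{2(1+2\kappa)^3}\,e^{4\beta(J+3K+2H)}-4 .
\label{FE2}
\end{equation}

For $K>J$, the pair is $(\sigma,\sigma z)$. Active terms $\sigma^iz^j$ cost at least $E_1+E_2$. The cheapest of the other terms is $\delta$, with $(p,q)=(2-2/\kappa,1/\kappa)$. Therefore
\begin{equation}
R\simeq\kappa^{-3}(\kappa-1)^2e^{2\beta(H+4J)} .
\end{equation}
In all three cases the charges below $E_*$ have integer $(p,q)$, so (ii) holds.

Four special cases remain. At $K=0$, Eq.~\eqref{ising} gives $R\to-2$. At $K=J$, the terms $\delta$ and $\sigma z$ merge into $v_2$ with $c_2=2$, and $\delta y$ gives $R\simeq\frac94e^{8\beta J}$. At $K=-J/2$, all $\delta^iy^j$ are parallel, $\delta z$ costs more than $\sigma\delta$, and no third charge lies on the line through $\sigma$ and $\delta$. Then Eq.~\eqref{FE1} holds for every $H>0$. On the rest of the line $H=-K$, Eq.~\eqref{tie} gives a divergence as $e^{4\beta(J+K)}$ with the sign of the first term in Eq.~\eqref{FE2}.

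In particular, for \textit{every} $H>0$,
\begin{equation}
R\to
\begin{cases}
+\infty,&K>0,\\
-2,&K=0,\\
-\infty,&-J/3\le K<0 .
\end{cases}
\end{equation}
An arbitrarily weak second neighbour coupling makes $R$ diverge while $\xi\to0$. The signs are opposite to the conjectured ones, since it is the purely ferromagnetic chain that acquires a large positive curvature.

\textit{Higher dimensions}. The same effect occurs on $\mathbb Z^d$. Take any finite-range, translation invariant pair couplings $J_{ij}$ with at least two distinct non-zero values. Let $J'>J''$ be the two largest such values, joining each site to $n'$ and $n''$ neighbours. Put $S=\sum_j|J_{0j}|$ and assume $H>5S$.

A cluster containing $m$ flips costs between $2m(H-S)$ and $2m(H+S)$. Thus Eq.~\eqref{gap} holds, one flip is cheaper than any two, and two flips are cheaper than any three or more. The single flip is $v_1$, with $c_1=1$ and $E_1=2H+2\sum_jJ_{0j}$. Two flips have charge $2v_1$ or $2v_1-(4J_{ij},0)$. Hence $v_2$ is the pair joined by $J'$, with $c_2=n'/2$.

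The cheapest active charge is the pair joined by $J''$. It has $c_3=n''/2$, $q=J''/J'$ and $p=2-2q$. Conditions (i) and (ii) follow from the ordering by number of flips, and
\begin{equation}
R\simeq\frac{n''}{n'}\,q(1-q)^2\,e^{\beta(E_1-4J'+4J'')} .
\end{equation}
The exponent is positive, since $E_1+E_2\ge6(H-S)>E_3$. So $R$ diverges with the sign of $J'J''$ while $\xi\to0$. Every such ferromagnet, including the anisotropic square lattice model, has $R\to+\infty$. The three-dimensional ANNNI model with isotropic nearest neighbour coupling $J>0$ and axial coupling $K<0$ has $R\to-\infty$.

\textit{Conclusion}. In a dilute phase the thermodynamic curvature probes the low-lying defects. A divergence signals a third defect that is cheaper than the two leading ones together, and a plateau measures their cross virial coefficient. This answers the question raised in \cite{ks} throughout the antiphase, in zero and non-zero field. It also shows that a divergent $R$ is not by itself evidence of long-range correlations, nor its sign evidence of attraction or repulsion.

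These results do not bear on the relation $|R|\sim\xi^d$ at critical points, which include the zero field ferromagnetic and ferrimagnetic chains at $T=0$. Phase boundaries with residual entropy were not treated here. Extending the three-defect law to such degenerate backgrounds is a natural next step.

\end{document}
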